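\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand\on{\operatorname}
\newcommand\Sym{\on{Sym}}
\newcommand\Gr{\on{Gr}}
\newcommand\Fl{\on{Fl}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\sE{\mathscr{E}}
\newcommand\sL{\mathscr{L}}
\newcommand\sO{\mathscr{O}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sS{\mathscr{S}}

\begin{document}

\setcounter{tocdepth}{1}

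\title[The Lefschetz Theorem for Ample Vector Bundles at $p$]{The Lefschetz Theorem for Ample Vector Bundles\\ at the Prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Sommese's Lefschetz theorem for zero loci of sections of ample vector bundles fails with $\ZZ/p$-coefficients in every characteristic $p>0$, and that in characteristic $2$ it fails for the \'etale fundamental group. We also prove a Lefschetz theorem for fundamental groups of zero loci of $p$-ample bundles, whose range is optimal in characteristic $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $X$ be a smooth connected projective variety of dimension $n$ over an algebraically closed field $k$, and let $\sE$ be an ample vector bundle of rank $r$ on $X$. Let $Y\subset X$ be the zero scheme of a section of $\sE$, and assume that $Y$ has the expected dimension $d=n-r$. Fundamental groups, and cohomology groups with finite coefficients, will always be \'etale. The Lefschetz hyperplane theorem extends to this setting as follows.

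\begin{theorem}[Sommese; Arkhipov--Bondarko]\label{thm:sommese}
If $m$ is invertible in $k$, the restriction map
$$H^i(X,\ZZ/m)\to H^i(Y,\ZZ/m)$$
is bijective for $i<d$ and injective for $i=d$.
\end{theorem}

Over $\mathbb{C}$ this is due to Sommese \cite{sommese}, and it holds with integer coefficients; see also \cite[Section 7.1]{lazarsfeld}. The statement in arbitrary characteristic is in \cite{arkhipov-bondarko}. For globally generated ample bundles over $\mathbb{C}$, Okonek \cite{okonek} proved the analogue for homotopy groups.

When $r=1$, the prime $p=\on{char}(k)$ need not be excluded. Indeed $H^i(X,Y;\ZZ/p)$ is the group of Frobenius-fixed vectors in $H^i(X,\sO_X(-Y))$, and for $i<n$ Frobenius is nilpotent on this space by Serre vanishing and duality. Likewise, Grothendieck's isomorphism $\pi_1(Y)\simeq\pi_1(X)$ for $d\geq2$ \cite[Expos\'e XII]{sga2} takes wild covers into account. In higher rank, these results leave open the following.

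\begin{question}\label{mainquestion}
Suppose that $\on{char}(k)=p>0$.
\begin{enumerate}
\item Does Theorem \ref{thm:sommese} hold for $m=p$?
\item Is $\pi_1(Y)\to\pi_1(X)$ an isomorphism when $d\geq 2$?
\end{enumerate}
\end{question}

The usual proof of Theorem \ref{thm:sommese} replaces $X\setminus Y$ by an affine space bundle over it whose total space is affine. This gives no information at $p$, because affine space has no compactly supported $\ZZ/p$-cohomology. We will see that both parts of Question \ref{mainquestion} have negative answers, even for smooth $Y$ and for very ample homogeneous bundles. Our bundles also have the following stronger positivity property.

\begin{defn}[{\cite[Section 6]{hartshorne-bundles}}]
Write $\sE^{(p^e)}$ for the pullback of $\sE$ by the $e$-th power of absolute Frobenius. The bundle $\sE$ is \emph{$p$-ample} if, for every coherent sheaf $\mathscr{F}$, the sheaf $\sE^{(p^e)}\otimes\mathscr{F}$ is globally generated for all $e\gg0$.
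\end{defn}

A $p$-ample bundle is ample. Any locally free quotient of a direct sum of copies of a very ample line bundle is both very ample and $p$-ample.

\begin{restatable*}[Main Theorem]{theorem}{mainthm}\label{thm:main}
Let $k$ be algebraically closed of characteristic $p>0$, and let $r\geq2$. Let $X$ be the Grassmannian $\Gr(2,r+2)$ if $p=2$, and the flag variety $\Fl(1,2;r+2)$ if $p$ is odd. There is a very ample, $p$-ample bundle $\sE$ of rank $r$ on $X$, with a section whose zero scheme $Y$ is smooth and connected of codimension $r$, such that for $0\leq i<r$
$$H^i(Y,\ZZ/p)\simeq\begin{cases}\ZZ/p&\text{if $i\equiv 0$ or $-1 \pmod{2p-2}$,}\\ 0&\text{otherwise.}\end{cases}$$
Moreover $H^r(Y,\ZZ/p)\neq0$ if $r\equiv0$ or $-1\pmod{2p-2}$.
\end{restatable*}

In other words, in low degrees $Y$ has the mod $p$ cohomology of the symmetric group on $p$ letters, whereas $X$ has that of a point. This answers Question \ref{mainquestion}(1) in every characteristic:

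\begin{restatable*}[Main Corollary]{corollary}{maincor}\label{cor:main}
For every prime $p$ and every $d\geq 2p-2$, there are a smooth projective variety $X$ in characteristic $p$, a very ample vector bundle on $X$, and a section whose zero scheme $Y$ is smooth of the expected dimension $d$, such that
$$H^{2p-3}(X,\ZZ/p)=0\quad\text{and}\quad H^{2p-3}(Y,\ZZ/p)\neq0.$$
\end{restatable*}

The construction rests on the fact that the $p$-th powers form a linear subspace of $\Sym^pV$. The cohomology of $Y$ comes from Artin--Schreier coverings of a complete intersection, an idea which goes back to Serre's quotients of complete intersections by finite groups \cite{serre}.

For the fundamental group there is a positive result.

\begin{restatable*}[Lefschetz Theorem for $\pi_1$]{theorem}{pionethm}\label{thm:pi1}
Let $X$ be a smooth connected projective variety over an algebraically closed field of characteristic $p>0$. Let $\sE$ be a $p$-ample bundle of rank $r$ on $X$, and let $Y$ be the zero scheme of a section, of dimension $d=\dim X-r\geq2$. Then $Y$ is connected and $\pi_1(Y)\to\pi_1(X)$ is surjective. Its kernel has no nontrivial finite quotient of order prime to $p$, and is trivial if $d>r$.
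\end{restatable*}

The proof combines Grothendieck's effective Lefschetz condition with a connectedness argument in the style of \cite{fulton-lazarsfeld}. See \cite{faltings,cutkosky} for related algebraization and Lefschetz theorems. In characteristic $2$ the inequality $d>r$ cannot be weakened at all, which answers Question \ref{mainquestion}(2):

\begin{restatable*}[Failure in Characteristic $2$]{theorem}{reyethm}\label{thm:reye}
Let $k$ be algebraically closed of characteristic $2$, and let $2\leq d\leq r$. There are a simply connected smooth projective variety $X$ of dimension $d+r$, a very ample, $2$-ample bundle of rank $r$ on $X$, and a section whose zero scheme $Y$ is smooth and connected of dimension $d$, with $\pi_1(Y)\simeq\ZZ/2$.
\end{restatable*}

For $d=r$ these varieties are Reye congruences \cite{cossec,hosono-takagi}; the smallest is an Enriques surface in $\Gr(2,4)$. Reye congruences are classical, but in other characteristics Theorem \ref{thm:sommese} prevents them from being zero loci of ample bundles in the Grassmannian.

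As a further application, we show in Corollary \ref{cor:cd} that for the examples of Theorem \ref{thm:main} with $r\geq2p-3$, the coherent cohomological dimension of $X\setminus Y$ is at least $\dim X-2p+2$. In characteristic zero it is always $r-1$ \cite[Proposition 4.5 and Theorem 5.4]{ottem}.

For odd $p$, we do not know whether the kernel in Theorem \ref{thm:pi1} can be nontrivial, nor whether $2p-3$ is the lowest degree in which Theorem \ref{thm:sommese} can fail.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:main}
In this section $H^i(T)$ denotes $H^i(T,\ZZ/p)$, and $\PP(V)$ is the space of lines in $V$.

\subsection{The Artin--Schreier Sequence}
We first recall some standard facts. If $T$ is proper over $k$, then $F-1$ is surjective on the finite-dimensional spaces $H^i(T,\sO_T)$, where $F$ is Frobenius. The Artin--Schreier sequence therefore gives
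\begin{equation}\label{eq:as}
H^i(T)=\ker\bigl(F-1\colon H^i(T,\sO_T)\to H^i(T,\sO_T)\bigr).
\end{equation}
In particular, projective spaces, Grassmannians and flag varieties have $H^i=0$ for all $i>0$.

\begin{lemma}\label{lem:ci}
\leavevmode
\begin{enumerate}
\item If $T$ is a complete intersection of dimension $e\geq1$ in projective space, then $H^0(T)=\ZZ/p$ and $H^i(T)=0$ for $0<i<e$.
\item If $D\subset\PP^m$ is a hypersurface and $m\geq2$, then $H^i_c(\PP^m\setminus D)=0$ for $i<m$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $H^0(T,\sO_T)=k$ and $H^i(T,\sO_T)=0$ for $0<i<e$, so \eqref{eq:as} applies. Part (2) follows from (1) and the long exact sequence of the pair $(\PP^m,D)$.
\end{proof}

\subsection{The Construction}\label{subsec:construction}
Let $V$ be a vector space of dimension $r+2$. Let $\Fl$ be the variety of flags $\sS_1\subset\sS_2\subset V\otimes\sO$ of ranks $1$ and $2$, let $\Gr=\Gr(2,V)$, and put $\sQ=(V\otimes\sO)/\sS_2$. We have $\dim\Fl=2r+1$ and $\dim\Gr=2r$. By a \emph{frame} we mean a local basis $(x,y)$ of $\sS_2$ such that $x$ is a basis of $\sS_1$.

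Let $\Sym^pV$ be the degree $p$ part of the symmetric algebra, and set
$$W=\{v^p: v\in V\}\subset\Sym^pV.$$
This is a linear subspace, canonically isomorphic to the Frobenius twist of $V$. For a subbundle $\sS\subset V\otimes\sO$, we identify $\sS^{(p)}$ with the subbundle of $W\otimes\sO$ generated by the $p$-th powers of local sections of $\sS$. Then $\sQ^{(p)}=(W\otimes\sO)/\sS_2^{(p)}$. Define
$$\sL=\bigl(\sS_1^{\otimes(p-1)}\otimes\sS_2/\sS_1\bigr)^\vee=(\sS_1^\vee)^{\otimes(p-2)}\otimes\det\sS_2^\vee,\qquad \sE=\sQ^{(p)}\otimes\sL.$$

A \emph{retraction} is a linear map $\lambda\colon\Sym^pV\to W$ which is the identity on $W$. A retraction determines a section $s_\lambda$ of $\sE$. As a map $\sL^\vee\to\sQ^{(p)}$, it is given in a frame by
\begin{equation}\label{eq:section}
x^{\otimes(p-1)}\otimes\bar y\longmapsto\lambda(x^{p-1}y)\bmod\sS_2^{(p)}.
\end{equation}
This is well defined, since $\lambda(x^p)=x^p$ lies in $\sS_2^{(p)}$.

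If $p$ is odd, we take $X=\Fl$. If $p=2$, we take $X=\Gr$. In the latter case $\sL=\det\sS_2^\vee$ and $\sE$ are pulled back from $\Gr$. So is $s_\lambda$, because the pairing $(x,y)\mapsto\lambda(xy)\bmod\sS_2^{(2)}$ on $\sS_2$ is alternating. In both cases $\sL$ is very ample on $X$, and $\sE$ is a quotient of $W\otimes\sL$. Hence $\sE$ is a very ample, $p$-ample bundle of rank $r$ on $X$.

Let $Y\subset X$ and $Y'\subset\Fl$ be the zero schemes of $s_\lambda$. Thus $Y'=Y$ if $p$ is odd, and $Y'$ is a $\PP^1$-bundle over $Y$ if $p=2$. In either case
\begin{equation}\label{eq:YY}
H^i(Y)\simeq H^i(Y')\quad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:smooth}
For a general retraction $\lambda$, the scheme $Y$ is empty or smooth of codimension $r$ in $X$.
\end{lemma}
\begin{proof}
The retractions form an affine space under $\on{Hom}(\Sym^pV/W,W)$. We claim that for every closed point $z\in X$, the affine map sending $\lambda$ to the class of $s_\lambda$ in $\sE/\mathfrak{m}_z^2\sE$ is surjective.

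Choose a basis $e_1,\dots,e_{r+2}$ of $V$ adapted to $z$. There are local coordinates $a,b_j,c_j$ centred at $z$ such that $\sS_2$ has the basis
$$x=e_1+ae_2+\sum_{j\geq3}b_je_j,\qquad y=e_2+\sum_{j\geq3}c_je_j,$$
with $x$ spanning $\sS_1$ if $p$ is odd. If $p=2$, the coordinate $a$ is omitted, here and below. Modulo $\mathfrak{m}_z^2$,
$$x^{p-1}y=e_1^{p-1}e_2-a\,e_1^{p-2}e_2^2-\sum_{j\geq 3}b_j\,e_1^{p-2}e_2e_j+\sum_{j\geq3}c_j\,e_1^{p-1}e_j.$$
The monomials in the $e_i$ which occur here are distinct, and none of them is a $p$-th power. The values of $\lambda$ on them may therefore be prescribed arbitrarily in $W$. Since $W\otimes\sO\to\sQ^{(p)}$ is surjective, the claim follows.

Put $n=\dim X$. By the claim, the retractions for which $s_\lambda$ vanishes at $z$, with differential of rank less than $r$, form a subset of codimension $r+(n-r+1)=n+1$. As $z$ varies in an $n$-dimensional variety, a general $\lambda$ lies in none of these subsets.
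\end{proof}

\subsection{A Covering of the Zero Locus}
The results of this subsection hold for every retraction $\lambda$. On $Y'$, in a frame $(x,y)$, we can write
$$\lambda(x^{p-1}y)=\alpha x^p+\beta y^p$$
with regular functions $\alpha$ and $\beta$. If the frame is changed to $(cx,\ ey+fx)$, then $\beta$ is multiplied by $(c/e)^{p-1}$. Thus $\beta$ is a global section on $Y'$ of $\mathscr{H}om(\sS_1,\sS_2/\sS_1)^{\otimes(p-1)}$. Let
$$Y_1=\{t^{p-1}=\beta\}$$
be the associated cyclic cover of $Y'$, a closed subscheme of the total space of $\mathscr{H}om(\sS_1,\sS_2/\sS_1)$.

Next consider the total space of $\mathscr{H}om(\sS_1,\sS_2)$ over $Y'$, with its tautological homomorphism $h$. Let $Z$ be the closed subscheme defined by requiring that $h\bmod\sS_1$ lie in $Y_1$, and that
\begin{equation}\label{eq:h}
h(x)^p=\lambda\bigl(x^{p-1}h(x)\bigr).
\end{equation}
These conditions do not depend on the frame. Writing $h(x)=ux+ty$, we find
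$$h(x)^p-\lambda\bigl(x^{p-1}h(x)\bigr)=(u^p-u-t\alpha)\,x^p+t(t^{p-1}-\beta)\,y^p.$$
So the local equations of $Z$ are
\begin{equation}\label{eq:Z}
t^{p-1}=\beta,\qquad u^p-u=t\alpha.
\end{equation}
In particular, $Z$ is finite over $Y'$.

Let $\iota\colon\sS_1\to\sS_2$ be the inclusion. The group $\FF_p\rtimes\FF_p^\times$ acts on $Z$ by $h\mapsto ah+b\iota$, that is, by $(t,u)\mapsto(at,au+b)$. By \eqref{eq:Z}, the map $Z\to Y_1$ is an \'etale torsor under the subgroup $C=\FF_p$. The quotient $\FF_p^\times$ acts on $Y_1$, transitively on the geometric fibres of $Y_1\to Y'$.

\begin{proposition}\label{prop:acyclic}
We have $H^0(Z)=\ZZ/p$, and $H^i(Z)=0$ for $0<i<r$.
\end{proposition}
\begin{proof}
We compare $Z$ with the scheme
$$Z_0=\{[v:w]: w^p=\lambda(v^{p-1}w)\}\subset\PP(V\oplus V)=\PP^{2r+3},$$
which is cut out by $\dim W=r+2$ forms of degree $p$. It is disjoint from the linear space $\{v=0\}$, of codimension $r+2$. Hence $\dim Z_0\leq r+1$, and $Z_0$ is a complete intersection of dimension $r+1$. By Lemma \ref{lem:ci}(1),
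\begin{equation}\label{eq:Z0}
H^0(Z_0)=\ZZ/p,\qquad H^i(Z_0)=0\quad\text{for }0<i\leq r.
\end{equation}

By \eqref{eq:h}, the formula $[x:h(x)]$ defines a morphism $g\colon Z\to Z_0$, which is proper. Let us determine its fibre over a geometric point $[v:w]$ of $Z_0$.

Suppose first that $v$ and $w$ are linearly independent. A point of the fibre must have $\sS_1=\langle v\rangle$, $\sS_2=\langle v,w\rangle$ and $h(v)=w$. Conversely, this flag lies in $Y'$, since $\lambda(v^{p-1}w)=w^p$. In the frame $(v,w)$ we have $\alpha=u=0$ and $\beta=t=1$, so \eqref{eq:Z} holds. The fibre is thus a single point.

Otherwise $w=cv$ for a scalar $c$, and the equation of $Z_0$ says exactly that $c\in\FF_p$. A point of the fibre has $\sS_1=\langle v\rangle$, $t=0$ and $u=c$, and \eqref{eq:Z} reduces to $\beta=0$. So the fibre consists of the flags $\langle v\rangle\subset\langle v,y\rangle$ with $\lambda(v^{p-1}y)\in\langle v^p\rangle$. With its reduced structure it is $\PP(\ker\varphi_v)$, where
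$$\varphi_v\colon V/\langle v\rangle\to W/\langle v^p\rangle,\qquad y\mapsto\lambda(v^{p-1}y).$$

Every nonempty geometric fibre of $g$ is therefore, up to nilpotents, a projective space. Let $Z_1\subset Z_0$ be the image of $g$, a closed subset. Proper base change gives
\begin{equation}\label{eq:Z1}
H^i(Z)\simeq H^i(Z_1)\quad\text{for all }i.
\end{equation}

The maps $\varphi_v$ form a homomorphism
$$\varphi\colon\sS_1^{\otimes(p-1)}\otimes\bigl((V\otimes\sO)/\sS_1\bigr)\to\bigl((V\otimes\sO)/\sS_1\bigr)^{(p)}$$
between bundles of rank $r+1$ on $\PP(V)=\PP^{r+1}$. Its determinant is a form of degree $(p-1)(r+2)>0$. The zero locus $D$ of $\det\varphi$ is thus a hypersurface or all of $\PP(V)$. By our description of the fibres, $Z_0\setminus Z_1$ is, up to nilpotents, the disjoint union of $p$ copies of $\PP(V)\setminus D$, one for each $c\in\FF_p$. Lemma \ref{lem:ci}(2) shows that $H^i_c(Z_0\setminus Z_1)=0$ for $i\leq r$. Hence $H^i(Z_0)\to H^i(Z_1)$ is bijective for $i<r$, and we conclude by \eqref{eq:Z0} and \eqref{eq:Z1}.
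\end{proof}

\subsection{The Main Theorem}
It remains to descend from $Z$ to $Y$.

\mainthm
\begin{proof}
Take $X$, $\sE$ and $Y$ as in Section \ref{subsec:construction}, with $\lambda$ general. The torsor $Z\to Y_1$ has a Hochschild--Serre spectral sequence
$$E_2^{a,b}=H^a(C,H^b(Z))\implies H^{a+b}(Y_1).$$
By Proposition \ref{prop:acyclic}, the edge map
$$H^i(C,\ZZ/p)\to H^i(Y_1)$$
is bijective for $i<r$ and injective for $i=r$. It is $\FF_p^\times$-equivariant, where $\FF_p^\times$ acts on $C=\FF_p$ by multiplication.

The map $Y_1\to Y'$ is finite, and $\FF_p^\times$ has order prime to $p$ and acts transitively on its geometric fibres. Therefore $H^i(Y')=H^i(Y_1)^{\FF_p^\times}$. Taking invariants and using \eqref{eq:YY}, we obtain a map
$$H^i(C,\ZZ/p)^{\FF_p^\times}\to H^i(Y)$$
which is bijective for $i<r$ and injective for $i=r$.

Each $H^i(C,\ZZ/p)$ is one-dimensional. For odd $p$, the cohomology ring of $C$ is generated by a class of degree $1$ and its Bockstein, so $\FF_p^\times$ acts on $H^i(C,\ZZ/p)$ through the $\lceil i/2\rceil$-th power of a faithful character. The invariants are nonzero exactly when $p-1$ divides $\lceil i/2\rceil$, that is, when $i\equiv0$ or $-1\pmod{2p-2}$. For $p=2$ the group $\FF_p^\times$ is trivial, and the same conclusion holds.

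This proves the assertions about cohomology. The case $i=0$ shows that $Y$ is nonempty and connected. It is smooth of codimension $r$ by Lemma \ref{lem:smooth}.
\end{proof}

\maincor
\begin{proof}
Apply Theorem \ref{thm:main} with $r=d$ if $p=2$, and with $r=d-1$ if $p$ is odd. Then $r\geq2$ and $\dim Y=d$. Since $2p-3\leq r$, we have $H^{2p-3}(Y)\neq0$, while $H^{2p-3}(X)=0$ by \eqref{eq:as}.
\end{proof}

\section{Proof of Theorem \ref{thm:pi1}}
We will exhibit $Y$ as a linear section of an affine space bundle over $X$. To study such linear sections we use two classical results, both valid in any characteristic.

The first is the connectedness theorem \cite[Theorem 2.1]{fulton-lazarsfeld}: if $P$ is an irreducible projective variety, $f\colon P\to\PP^M$ is finite, and $\Lambda\subset\PP^M$ is a linear subspace of codimension less than $\dim P$, then $f^{-1}(\Lambda)$ is connected.

The second is the effective Lefschetz condition for a linear subspace $\Lambda_0\subset\PP^m$ of dimension at least $2$ \cite[Theorem IV.1.5]{hartshorne-subvarieties}. It says that every vector bundle on the formal completion of $\PP^m$ along $\Lambda_0$ extends to a Zariski neighbourhood of $\Lambda_0$. Moreover, for a vector bundle on such a neighbourhood, every formal section extends uniquely to a section on a possibly smaller neighbourhood.

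The following consequence is in the spirit of \cite{sga2}. We include a proof because $P$ may be singular.

\begin{lemma}\label{lem:linear}
Let $P\subset\PP^M$ be an irreducible projective variety and $A\subset P$ a smooth open subset. Let $\Lambda\subset\PP^M$ be a linear subspace of codimension $c$ such that $T=P\cap\Lambda$ is contained in $A$.
\begin{enumerate}
\item If $\dim P>c$, then $T$ is connected and $\pi_1(T)\to\pi_1(A)$ is surjective.
\item If $\dim T=\dim P-c\geq2$, then $\pi_1(T)\to\pi_1(A)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A'\to A$ be a connected finite \'etale cover. Then $A'$ is smooth and irreducible. Let $P'$ be the normalization of $P$ in $A'$. The preimage of $\Lambda$ in $P'$ is $A'\times_AT$, and it is connected by the connectedness theorem. This proves (1).

(2) By (1), it suffices to extend a given finite \'etale cover of $T$ to $A$. Put $e=\dim T$. Take $c$ linear forms defining $\Lambda$, and $e+1$ further linear forms with no common zero on $T$. They define a finite surjective morphism $\pi\colon P\to\PP^{c+e}$, with $T=\pi^{-1}(\Lambda_0)$ for an $e$-plane $\Lambda_0$. The complement of $\pi(P\setminus A)$ is a neighbourhood of $\Lambda_0$. Over it, $\pi$ is a finite morphism of smooth varieties of the same dimension, hence flat.

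Our cover extends uniquely to a finite \'etale cover of the formal completion of $A$ along $T$. Let $\mathfrak{B}$ be the corresponding sheaf of algebras. Then $\pi_*\mathfrak{B}$ is a vector bundle on the completion of $\PP^{c+e}$ along $\Lambda_0$. By the effective Lefschetz condition, it is the completion of a vector bundle $\mathscr{B}$ on a neighbourhood $\Omega$ of $\Lambda_0$. After shrinking $\Omega$, the multiplication and the structure map extend to maps $\mathscr{B}\otimes\mathscr{B}\to\mathscr{B}$ and $\pi_*\sO_P|_\Omega\to\mathscr{B}$. By uniqueness, they make $\mathscr{B}$ a commutative algebra over $\pi_*\sO_P|_\Omega$.

We obtain a finite scheme over $\pi^{-1}(\Omega)$ whose completion along $T$ is the given \'etale cover. It is therefore \'etale over some open $A^\circ\subset A$ containing $T$. The closed set $P\setminus A^\circ$ is disjoint from $\Lambda$, so it has dimension less than $c$, and codimension at least $e+1$ in $P$. By purity of the branch locus \cite[Expos\'e X]{sga1}, the cover extends from $A^\circ$ to $A$.
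\end{proof}

\pionethm
\begin{proof}
Let $s$ be the section, and put $n=\dim X$. Replacing $(\sE,s)$ by a Frobenius pullback does not change $Y_{\mathrm{red}}$. So we may assume that there is a surjection
$$\sL^{\oplus\rho}\to\sE$$
with $\sL$ very ample. Let $A$ be the preimage of $s(X)$ in the total space of $\sL^{\oplus\rho}$. It is a torsor under the kernel of this surjection, hence a Zariski locally trivial bundle over $X$ with fibre $\mathbb{A}^b$, where $b=\rho-r$. Its intersection with the zero section is $Y$.

\emph{Step 1: $\pi_1(Y)\simeq\pi_1(A)$.}
Put $N=H^0(X,\sL)^\vee$, so that $\sL^\vee\subset N\otimes\sO_X$. A point of the total space of $\sL^{\oplus\rho}$ over $z\in X$ is a linear map $\tau\colon\sL_z^\vee\to k^\rho$. Sending it to $[\xi:\tau(\xi)]$, where $\xi$ spans $\sL_z^\vee$, identifies this total space with a closed subvariety of
$$\PP(N\oplus k^\rho)\setminus\PP(k^\rho).$$
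Let $P$ be the closure of $A$ in $\PP(N\oplus k^\rho)$. Then $P\setminus A\subset\PP(k^\rho)$. The linear space $\Lambda=\PP(N)$ has codimension $\rho$ and is disjoint from $\PP(k^\rho)$, so $P\cap\Lambda=Y$. Since $\dim P-\rho=n+b-\rho=d\geq2$, Lemma \ref{lem:linear} shows that $Y$ is connected and that $\pi_1(Y)\to\pi_1(A)$ is an isomorphism.

\emph{Step 2: the kernel of $\pi_1(A)\to\pi_1(X)$.}
This map is surjective, because an affine space bundle over a connected scheme is connected. Let $K=k(X)$, and let $\Gamma\subset\pi_1(A)$ be the image of $\pi_1(A_{\bar K})$. We claim that $\Gamma$ is the kernel. It is clearly contained in the kernel.

Recall that $\pi_1(A_K)\to\pi_1(A)$ is surjective, and that $\pi_1(A_{\bar K})$ is the kernel of the surjection from $\pi_1(A_K)$ to the absolute Galois group of $K$. Hence $\Gamma$ is normal, and a finite quotient of $\pi_1(A)/\Gamma$ corresponds to a cover $A'\to A$ with $A'_K=A_K\otimes_KK'$ for a finite Galois extension $K'/K$. Let $X'$ be the normalization of $X$ in $K'$. The scheme $A\times_XX'$ is normal and finite over $A$, with the same function field as $A'$, so it equals $A'$. By faithfully flat descent, $X'\to X$ is \'etale. This proves the claim.

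Now $A_{\bar K}\simeq\mathbb{A}^b_{\bar K}$. A connected Galois cover of affine space remains connected over a general line, by Bertini's theorem, and the affine line has no nontrivial tame covers. Therefore $\Gamma$ has no nontrivial finite quotient of order prime to $p$.

\emph{Step 3: if $d>r$, then $\Gamma$ is trivial.}
The fibre product $A_2=A\times_XA$ is a smooth closed subvariety of the total space of $\sL^{\oplus2\rho}$. As in Step 1, its closure in $\PP(N\oplus k^{2\rho})$ meets the linear space $\PP(N)$, of codimension $2\rho$, exactly in $Y\subset A_2$. Since
$$\dim A_2=n+2b=2\rho+d-r>2\rho,$$
Lemma \ref{lem:linear}(1) shows that $\pi_1(Y)\to\pi_1(A_2)$ is surjective. Its composite with the first projection is the isomorphism of Step 1. Hence the first projection $\on{pr}_1$ is injective on $\pi_1(A_2)$.

Choose $a_0\in A_{\bar K}(\bar K)$, and define $j\colon A_{\bar K}\to A_2$ by $j(a)=(a_0,a)$. The map $\on{pr}_1\circ j$ factors through $\on{Spec}\bar K$, so $j$ is trivial on fundamental groups. Then so is $\on{pr}_2\circ j$, which is the natural map $A_{\bar K}\to A$. Thus $\Gamma$ is trivial.
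\end{proof}

\section{Applications}
In characteristic $2$ we can determine the fundamental group of the varieties constructed in Section \ref{sec:main}.

\reyethm
\begin{proof}
Suppose first that $d=r$, and take $Y\subset\Gr=\Gr(2,V)$ as in the proof of Theorem \ref{thm:main}. The Grassmannian is simply connected. Consider
$$R=\{([v],[w]):\lambda(vw)=0\}\subset\PP(V)\times\PP(V),$$
a linear section of codimension $r+2$ of the Segre variety. Since $\lambda(v^2)=v^2$, it is disjoint from the diagonal. So the involution $\sigma$ exchanging the factors acts freely on $R$, and $([v],[w])\mapsto\langle v,w\rangle$ defines a morphism $R\to\Gr$. By \eqref{eq:section}, its image lies in $Y$.

Let $\Pi\subset V$ be a geometric point of $Y$. Then $\lambda$ maps the three-dimensional space $\Sym^2\Pi$ onto its two-dimensional subspace of squares. The kernel is spanned by a binary quadratic form which is not a square. This form factors as $vw$ with $v$ and $w$ independent, uniquely up to order and scalars. Hence the fibre of $R$ over $\Pi$ is a single orbit of $\sigma$.

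It follows that $R_{\mathrm{red}}/\sigma\to Y$ is finite, surjective and radicial, so it induces an isomorphism on fundamental groups. It also follows that $\dim R=r=2(r+1)-(r+2)$. By Lemma \ref{lem:linear}, applied with $A=P=\PP(V)\times\PP(V)$, the scheme $R$ is connected and simply connected. Thus $\pi_1(Y)\simeq\ZZ/2$.

If $d<r$, intersect $\Gr$ and $Y$ with $r-d$ general hyperplanes in the Pl\"ucker embedding, and restrict the bundle and its section. The intersections are smooth of dimensions $d+r$ and $d$ by Bertini's theorem. By Lemma \ref{lem:linear}, they are connected and have the same fundamental groups as $\Gr$ and $Y$.
\end{proof}

\begin{remark}
For $d=r$ we have $\det\sE=\sO(r+2)=\omega_{\Gr}^{-1}$, so $Y$ has trivial canonical bundle. For $r=2$, it is an Enriques surface with an \'etale K3 cover, obtained as the zero locus of a section of $\sQ^{(2)}(1)$ on the four-dimensional quadric.
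\end{remark}

Finally, we turn to the complement of $Y$. Write $\on{cd}(U)$ for the largest $i$ such that $H^i(U,\mathscr{F})\neq0$ for some coherent sheaf $\mathscr{F}$ on $U$.

\begin{corollary}\label{cor:cd}
Let $X$ and $Y$ be as in Theorem \ref{thm:main}, with $r\geq2p-3$. Then
$$\on{cd}(X\setminus Y)\geq\dim X-2p+2\geq r.$$
\end{corollary}
\begin{proof}
Put $n=\dim X$, $c=\on{cd}(X\setminus Y)$ and $i=2p-3$. Let $\widehat X$ be the formal completion of $X$ along $Y$, and let $Y_m$ be the infinitesimal neighbourhoods of $Y$. By \eqref{eq:as}, the nonzero group $H^i(Y,\ZZ/p)=H^i(Y_m,\ZZ/p)$ injects into $H^i(Y_m,\sO_{Y_m})$, compatibly in $m$. Therefore
$$H^i(\widehat X,\sO_{\widehat X})=\varprojlim H^i(Y_m,\sO_{Y_m})\neq0,$$
whereas $H^i(X,\sO_X)=0$. By formal duality \cite[Theorem III.3.4]{hartshorne-subvarieties}, the map $H^j(X,\sO_X)\to H^j(\widehat X,\sO_{\widehat X})$ is bijective for $j<n-c-1$. Hence $i\geq n-c-1$, which is the first inequality. The second holds because $n=2r$ and $r\geq2$ if $p=2$, while $n=2r+1$ and $r\geq2p-3$ if $p$ is odd.
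\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[AB25]{arkhipov-bondarko}
Sergei~I. Arkhipov and Mikhail~V. Bondarko.
\newblock Some \'etale {L}efschetz and {B}arth-type theorems in arbitrary characteristic.
\newblock Preprint, arXiv:2507.06816, 2025.

\bibitem[Cos83]{cossec}
Fran\c{c}ois~R. Cossec.
\newblock Reye congruences.
\newblock {\em Trans. Amer. Math. Soc.}, 280(2):737--751, 1983.

\bibitem[Cut97]{cutkosky}
Steven~Dale Cutkosky.
\newblock Simple connectedness of projective varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 125(3):679--684, 1997.

\bibitem[Fal79]{faltings}
Gerd Faltings.
\newblock Algebraisation of some formal vector bundles.
\newblock {\em Ann. of Math. (2)}, 110(3):501--514, 1979.

\bibitem[FL81]{fulton-lazarsfeld}
William Fulton and Robert Lazarsfeld.
\newblock Connectivity and its applications in algebraic geometry.
\newblock In {\em Algebraic geometry (Chicago, 1980)}, Lecture Notes in Math. 862, pages 26--92. Springer, 1981.

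\bibitem[Har66]{hartshorne-bundles}
Robin Hartshorne.
\newblock Ample vector bundles.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, (29):63--94, 1966.

\bibitem[Har70]{hartshorne-subvarieties}
Robin Hartshorne.
\newblock {\em Ample subvarieties of algebraic varieties}.
\newblock Lecture Notes in Math. 156. Springer, 1970.

\bibitem[HT15]{hosono-takagi}
Shinobu Hosono and Hiromichi Takagi.
\newblock Geometry of symmetric determinantal loci.
\newblock Preprint, arXiv:1508.01995, 2015.

\bibitem[Laz04]{lazarsfeld}
Robert Lazarsfeld.
\newblock {\em Positivity in algebraic geometry II}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 49. Springer, 2004.

\bibitem[Oko87]{okonek}
Christian Okonek.
\newblock Barth--{L}efschetz theorems for singular spaces.
\newblock {\em J. Reine Angew. Math.}, 374:24--38, 1987.

\bibitem[Ott12]{ottem}
John~Christian Ottem.
\newblock Ample subvarieties and $q$-ample divisors.
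\newblock {\em Adv. Math.}, 229(5):2868--2887, 2012.

\bibitem[Ser58]{serre}
Jean-Pierre Serre.
\newblock Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.
\newblock In {\em Symposium internacional de topolog\'ia algebraica}, pages 24--53. Mexico City, 1958.

\bibitem[SGA1]{sga1}
Alexander Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental}.
\newblock Lecture Notes in Math. 224. Springer, 1971.

\bibitem[SGA2]{sga2}
Alexander Grothendieck.
\newblock {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de {L}efschetz locaux et globaux}.
\newblock North-Holland, 1968.

\bibitem[Som78]{sommese}
Andrew~J. Sommese.
\newblock Submanifolds of {A}belian varieties.
\newblock {\em Math. Ann.}, 233(3):229--256, 1978.

\end{thebibliography}

\end{document}
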